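# Classical and entanglement costs of one-way state merging for arbitrarily varying quantum sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-way quantum state merging for an arbitrarily varying quantum source (AVQS), whose state is chosen anew from a known set for every output. Boche and Janßen [J. Math. Phys. **55**, 082208 (2014)] determined the classical and entanglement costs of merging a compound source. They showed by example that the expected extension to AVQS fails, and left both AVQS costs open. We determine the classical cost of every AVQS by a single-letter formula, whose auxiliary system has unrestricted dimension. For the entanglement cost we prove a multi-letter formula valid for every AVQS. It reduces to a single letter for an open and dense family of generating sets and for all sets of separable states. An example shows that in general no fixed number of letters suffices. Both costs are discontinuous. The main tool is a dimension-independent stability theorem for the information that a sender can retain without damaging the source.

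## I. Introduction

Quantum state merging is one of the basic tasks performed with local operations and classical communication (LOCC). A sender $A$ and a receiver $B$ share many outputs of a bipartite source, and the sender's share has to be moved to the receiver while all correlations with a purifying system $E$ are preserved. For a known memoryless source, Horodecki, Oppenheim and Winter [1] showed that this costs $S(A|B)$ ebits and $I(A;E)$ classical bits per output.

Two standard models drop the assumption that the source is known. A compound source repeats one unknown member of a set $\mathcal X$ of states. Its costs are the suprema of $S(A|B)$ and $I(A;E)$ over $\mathcal X$ [2, 3]. An arbitrarily varying quantum source (AVQS) may use a different member of $\mathcal X$ for each output.

Boche and Janßen [3] proved that for one-way entanglement distillation an AVQS behaves like the compound source generated by the convex hull of $\mathcal X$. For merging they found a counterexample, in which both costs lie below the convex-hull values. They gave no formula for either cost, and conjectured that the entanglement cost requires a multi-letter optimization over pre- and post-processing.

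In this work we characterize both costs. We attach to $\mathcal X$ a space $\mathcal T$ of operators on the sender's system, defined by linear equations. A channel $A\to Z$ is called admissible if its adjoint takes values in $\mathcal T$. Let $\mathcal K$ be the closed convex hull of $\mathcal X$. Our contributions are the following.

1. The classical cost of every AVQS is
$$\max_{\rho\in\mathcal K}\Big[I(A;E)_\rho-\sup_{A\to Z\ \text{admissible}} I(Z;E)_\rho\Big]$$
(Theorem 11).
2. The entanglement cost of every AVQS is a regularized conditional entropy, minimized over measurements by the sender which can asymptotically be undone (Theorem 15).
3. The entanglement cost has a single-letter form for three classes of sources (Theorem 16). The first class contains an open and dense family, and on it the convex-hull values describe the entire rate region. Consequently the example of [3] is a point of discontinuity of both costs.
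4. For every $n_0$ there are three states on $\mathbb C^3\otimes\mathbb C^6$ for which admissible measurements on up to $n_0$ outputs save no entanglement, while measurements on more outputs do (Example 18). Together with item 2, this bears out the conjecture of [3].

### A. Related Work

Universal merging beyond compound sources was recently studied by Datta [4] and by Bergh and LaRacuente [5]. The protocols of [5] achieve the entanglement rate $\max_{\mathcal K}S(A|B)$ on an AVQS. The converse there concerns classes of sources that are closed under averaging over permutations. An AVQS is not closed in this sense, and the difference matters because the merging fidelity is not linear in the state.

The closest converse results concern ensembles with a known distribution. Barnum, Hayden, Jozsa and Winter [6] decomposed a pure-state ensemble into irreducible components and showed that only the component can be learned without disturbance. We use their decomposition, and the first step of our stability proof is an argument of their type. Compression without side information is by now well understood [7, 8].

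With side information at the receiver, Ahn et al. [9] solved special cases such as ensembles of Bell states. Khanian and Winter [10] found the entanglement-assisted rate for irreducible ensembles. For general ensembles under block fidelity, their achievable rate involves channels that leave the source exactly intact, while their converse involves a limit of channels that do so approximately. Whether the two agree was left open, and a related gap appears in [11]. Theorem 5 closes this gap when the sender keeps no part of the source, which is the case in merging.

Our protocols are built on state redistribution [12] in its one-shot form [13], and on Ahlswede's elimination technique [14]. Letting the sender estimate an entropy first is an idea from [3]. Tangent observables, which we use to linearize entropies, also appear in [5].

Example 18 is motivated by the non-additivity of wiretap channels with a quantum eavesdropper [15]. See [16] for unbounded regularization of the quantum capacity, and [17] for estimation-theoretic comparisons of channels.

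### B. Outline

Sections II and III fix notation and definitions. Section IV proves the stability theorem, and Section V constructs universal protocols. The classical cost is determined in Section VI and the entanglement cost in Section VII. Section VIII contains the example. Section IX lists what remains open. Two one-shot lemmas are proved in the Appendix.

## II. Notation and Conventions

Hilbert spaces are finite-dimensional, measurements (POVMs) have finitely many outcomes, and logarithms are binary. We put $d:=\dim\mathcal H_{AB}\ge2$ and write $\pi$ for a maximally mixed state. A vector and its projector share one symbol. Entropies that involve $E$ are evaluated on a purification $\psi_{ABE}$ of the source state.

A completely positive, trace non-increasing map $\mathcal G$ with Kraus operators $G_j$ has entanglement fidelity $F_e(\rho,\mathcal G)=\sum_j|\mathrm{tr}\,G_j\rho|^2$. The square root of $F_e$ is 1-Lipschitz in $\rho$ for the trace norm.

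If $\frac12\|\omega-\omega'\|_1\le\delta\le1$, the Alicki–Fannes–Winter inequality [18] states that
$$|S(X|Y)_\omega-S(X|Y)_{\omega'}|\le 2\delta\log\dim\mathcal H_X+g(\delta),\tag{1}$$
where $g(\delta):=(1+\delta)\log(1+\delta)-\delta\log\delta$. The dimension of $Y$ does not enter.

We use the following case of Fan's minimax theorem [19]. If a family of continuous concave functions $f$ on a compact convex set is closed under convex combinations, then $\inf_f\max_\rho f(\rho)=\max_\rho\inf_f f(\rho)$.

For a POVM $\Lambda=\{\Lambda_m\}$ on $A$, entropies that involve the outcome $M$ refer to the state $\sum_m\sqrt{\Lambda_m}\,\psi\sqrt{\Lambda_m}\otimes|m\rangle\langle m|$. The state conditioned on $m$ is pure, so
$$S(A|BM)_{\rho,\Lambda}=S(E|M)-S(B|M)=S(A|B)_\rho-I(M;E)+I(M;B).\tag{2}$$
The left-hand side is concave in $\rho$.

Finally, $H_{\max}(X|Y)_\omega:=\max_\tau\log\|\sqrt\omega\sqrt{\mathbf 1_X\otimes\tau}\|_1^2$, where $\tau$ ranges over the states of $Y$.

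## III. Basic Definitions

Let $\mathcal X=\{\rho_s\}_{s\in\mathbf S}$ be any nonempty set of states on $\mathcal H_{AB}$. The AVQS generated by $\mathcal X$ emits, at blocklength $l$, an arbitrary member of
$$\mathcal X^l:=\{\rho_{s^l}=\rho_{s_1}\otimes\dots\otimes\rho_{s_l}: s^l\in\mathbf S^l\}.$$
We write $\mathcal K_l$ for the closed convex hull of $\mathcal X^l$, so that $\mathcal K=\mathcal K_1$.

### A. Quantum State Merging

We use the protocols of [3]. Let $\phi_0$ on $K_0K_0'$ and $\phi_1$ on $K_1K_1'$ be maximally entangled states of Schmidt ranks $r_0$ and $r_1$. The primed systems belong to the receiver.

An *$(l,k_l,D_l)$ merging* is a channel $\mathcal M=\sum_{m=1}^{D_l}\mathcal A_m\otimes\mathcal B_m$ with $k_l=r_0/r_1$. Here $\{\mathcal A_m\}$ is an instrument from $K_0A^l$ to $K_1$, and each $\mathcal B_m$ is a channel from $K_0'B^l$ to $K_1'A^lB^l$. The *merging fidelity* on a state $\xi$ with purification $\psi$ is
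$$F_m(\xi,\mathcal M):=\langle\phi_1\otimes\psi|(\mathcal M\otimes\mathrm{id}_E)(\phi_0\otimes\psi)|\phi_1\otimes\psi\rangle .$$
This is the entanglement fidelity of the map $x\mapsto\langle\phi_1|\mathcal M(\phi_0\otimes x)|\phi_1\rangle$. The *error* of $\mathcal M$ is $1-\inf_{s^l}F_m(\rho_{s^l},\mathcal M)$.

**Definition 1.** A pair $(R_q,R_c)\in\mathbb R^2$ is *achievable* if there are $(l,k_l,D_l)$ mergings, $l\in\mathbb N$, whose errors tend to zero and which satisfy
$$\limsup_l\tfrac1l\log k_l\le R_q,\qquad \limsup_l\tfrac1l\log D_l\le R_c.$$
The *entanglement cost* $C_q(\mathcal X)$ and the *classical cost* $C_c(\mathcal X)$ are the infima of $R_q$ and of $R_c$, respectively, over all achievable pairs.

The cost $C_q$ is denoted $C^{AV}_{m,\to}$ in [3].

### B. Components and Admissible Channels

Call $\rho_s$ and $\rho_{s'}$ adjacent if $\rho_s\rho_{s'}\ne0$, and let $\mathcal X_c$ be the connected components of the resulting graph. Let $P_c$ project onto the span of the supports of the states in $\mathcal X_c$. These projections are mutually orthogonal, so there are finitely many components. With $P:=\sum_cP_c$, define
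$$\mathcal T:=\big\{\Lambda\in\mathcal L(\mathcal H_A):\ P(\Lambda\otimes\mathbf 1_B)P\in\mathrm{span}\{P_c\}_c\big\}.\tag{3}$$
This linear space contains $\mathbf 1$ and is closed under adjoints.

**Definition 2.** A channel $\mathcal F:A\to Z$ is *admissible* if the range of its adjoint $\mathcal F^*$ lies in $\mathcal T$. For $\rho\in\mathcal K$ we put
$$J(\rho):=\sup_{\mathcal F\ \text{admissible}}I(Z;E)_{(\mathcal F\otimes\mathrm{id})(\psi_{AE})}.$$

By (1), $I(Z;E)$ is continuous in $\rho$ uniformly in $\mathcal F$. Hence $J$ is continuous.

Every $\rho\in\mathcal K$ has the form $\sum_cp_c\rho^{(c)}$, with $\rho^{(c)}$ in the closed convex hull of $\mathcal X_c$. Write $P_c\psi=\sqrt{p_c}\,\psi^{(c)}$. The marginals $\psi_E^{(c)}$ have orthogonal supports. For admissible $\mathcal F$,
$$(\mathcal F\otimes\mathrm{id})(\psi_{AE})=\sum_cp_c\,\mathcal F(\rho_A^{(c)})\otimes\psi_E^{(c)}.\tag{4}$$
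To see this, pair both sides with an operator $O$ on $Z$ and apply (3) to $\mathcal F^*(O)$. Thus $I(Z;E)$ is the Holevo information of $Z$ about the component.

**Definition 3.** A channel $\mathcal F:A\to Z$ is *$\epsilon$-harmless* for $\mathcal X$ if there is a channel $\mathcal W:AB\to ABZ$ with
$$\mathrm{tr}_{AB}\circ\mathcal W=\mathcal F\circ\mathrm{tr}_B,\qquad F_e(\rho_s,\mathrm{tr}_Z\circ\mathcal W)\ge1-\epsilon\quad(s\in\mathbf S).$$

Uniqueness of Stinespring dilations gives an equivalent formulation. If $V:A\to XZ$ dilates $\mathcal F$, some *recovery channel* $\mathcal R:XB\to AB$ restores every $\rho_s$ with entanglement fidelity at least $1-\epsilon$. Processing $Z$ further preserves harmlessness.

Both definitions apply to POVMs through their measurement channels, and to $\mathcal X^l$ in place of $\mathcal X$. A POVM is admissible exactly if all its elements lie in $\mathcal T$. For a POVM we take $V=\sum_m\sqrt{\Lambda_m}\otimes|m\rangle_M\otimes|m\rangle_Z$, so that $X=AM$.

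Every merging yields a harmless channel. Let $T_{mj}$ be Kraus operators of $\mathcal A_m$, and dilate the sender's instrument to the isometry
$$\sum_{m,j}T_{mj}\otimes|m\rangle_M\otimes|m,j\rangle_{M'}.\tag{5}$$
The message $M$ goes to the receiver, and $Z:=K_1M'$ stays behind. If the merging has error at most $\epsilon$, the resulting channel $A^l\to Z$ is $\epsilon$-harmless for $\mathcal X^l$. The protocol itself serves as $\mathcal W$.

## IV. Stability of Harmless Channels

We first show that admissible channels do no damage.

**Lemma 4.** Every admissible channel is $0$-harmless.

*Proof.* Let $V$ dilate $\mathcal F$, and put $V_j:=\big((\mathbf 1_X\otimes\langle j|_Z)V\big)\otimes\mathbf 1_B$. Since $V_j^*V_{j'}=\mathcal F^*(|j\rangle\langle j'|)\otimes\mathbf 1_B$, there are scalars $\lambda^c_{jj'}$ with
$$P_cV_j^*V_{j'}P_{c'}=\delta_{cc'}\lambda^c_{jj'}P_c.$$
For $c\neq c'$ this says that different components are mapped into orthogonal subspaces of $XB$. For $c=c'$ it is the Knill–Laflamme condition [20] for correcting the errors $V_j$ on the range of $P_c$. The recovery channel measures the subspace and applies the corresponding correction. ∎

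The main result of this section is a robust converse. It is essential that the constant does not depend on $Z$, because in our applications $Z$ grows with the blocklength.

**Theorem 5.** For every $\mathcal X$ there is a constant $\kappa_{\mathcal X}$ with the following property. If $\mathcal F:A\to Z$ is $\epsilon$-harmless, there is an admissible $\mathcal F':A\to Z$ with
$$\|\mathcal F-\mathcal F'\|_\diamond\le\kappa_{\mathcal X}\,\epsilon^{1/4}.$$
If $\mathcal F$ is a measurement channel, so is $\mathcal F'$.

*Proof.* Choose a finite set $\mathbf S_0\subset\mathbf S$ whose states in each component $\mathcal X_c$ form a connected graph and have supports spanning the range of $P_c$. One may take finitely many spanning states and join them by paths. The implied constants below depend only on $\mathcal X$ and this choice.

*Step 1: the environment sees only the component.* Let $W:\mathcal H_{AB}\to\mathcal H_{AB}\otimes\mathcal H_{ZG}$ dilate $\mathcal W$, and define the vector $\chi_s:=\mathrm{tr}_{AB}(W\rho_s)\in\mathcal H_{ZG}$. Its squared norm is the entanglement fidelity. Therefore
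$$\|(W-\mathbf 1\otimes\chi_s)\sqrt{\rho_s}\|_2^2=1-\|\chi_s\|^2\le\epsilon .$$
Hence $Wv=v\otimes\chi_s+O(\sqrt\epsilon)$ for all $s\in\mathbf S_0$ and all unit vectors $v\in\mathrm{supp}\,\rho_s$.

For adjacent $s,s'\in\mathbf S_0$, fix unit vectors $v,v'$ in the two supports with $\langle v,v'\rangle\ne0$. Since $W$ is an isometry,
$$\langle v,v'\rangle=\langle v,v'\rangle\langle\chi_s,\chi_{s'}\rangle+O(\sqrt\epsilon).$$
It follows that $\|\chi_s-\chi_{s'}\|^2\le2-2\,\mathrm{Re}\langle\chi_s,\chi_{s'}\rangle=O(\sqrt\epsilon)$. Pick one of these vectors in each component and call it $\chi_c$. Connectedness and the spanning property give
$$\Big\|WP-\sum_cP_c\otimes\chi_c\Big\|=O(\epsilon^{1/4}).\tag{6}$$

*Step 2: the linear constraints nearly hold.* Let $Y$ be an operator on $Z$ with $\|Y\|\le1$. We have $W^*YW=\mathcal F^*(Y)\otimes\mathbf 1_B$, so (6) yields
$$P(\mathcal F^*(Y)\otimes\mathbf 1_B)P=\sum_c\langle\chi_c,Y\chi_c\rangle P_c+O(\epsilon^{1/4}).$$
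Let $\Pi$ be the Hilbert–Schmidt orthogonal projection of $\mathcal L(\mathcal H_A)$ onto $\mathcal T$. The map $\Lambda\mapsto P(\Lambda\otimes\mathbf 1)P$, taken modulo $\mathrm{span}\{P_c\}$, has kernel $\mathcal T$. It is therefore bounded below on $\mathcal T^\perp$, and
$$\|(\Pi-\mathrm{id})\mathcal F^*(Y)\|=O(\epsilon^{1/4}).$$
By duality, $\Theta:=\mathcal F\circ(\Pi-\mathrm{id})$ satisfies $\|\Theta(x)\|_1=O(\epsilon^{1/4})\|x\|_1$.

The projection $\Pi$ is unital, self-adjoint and preserves Hermiticity. Thus $\mathcal F\circ\Pi$ preserves the trace, and the Choi operator $\Xi:=\sum_{i,j}|i\rangle\langle j|\otimes\Theta(|i\rangle\langle j|)$ is Hermitian. Moreover,
$$\|\Theta\|_\diamond\le\|\Xi\|_1=O(\epsilon^{1/4}).$$

*Step 3: restoring complete positivity.* Let $d_A:=\dim\mathcal H_A$. Averaging over the $d_A^2$ Weyl unitaries on $A$ shows that every positive operator $N$ on $AZ$ obeys $N\le d_A\mathbf 1_A\otimes\mathrm{tr}_AN$. Put $\tau:=d_A\,\mathrm{tr}_A|\Xi|$. Then $\Xi+\mathbf 1\otimes\tau\ge0$ and $\mathrm{tr}\,\tau=O(\epsilon^{1/4})$. Define
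$$\mathcal F'(x):=\frac{\mathcal F(\Pi x)+\mathrm{tr}(x)\,\tau}{1+\mathrm{tr}\,\tau}.$$
The Choi operator of the numerator is that of $\mathcal F$ plus $\Xi+\mathbf 1\otimes\tau$, so $\mathcal F'$ is a channel. Its adjoint sends $Y$ to a linear combination of $\Pi\mathcal F^*(Y)$ and $\mathbf 1$, so it is admissible. Finally,
$$\|\mathcal F'-\mathcal F\|_\diamond\le\|\Theta\|_\diamond+2\,\mathrm{tr}\,\tau=O(\epsilon^{1/4}).$$
If all outputs of $\mathcal F$ are diagonal, then $\tau$ is diagonal, and so are all outputs of $\mathcal F'$. ∎

In particular, a channel is admissible if and only if it is $0$-harmless. We now apply the theorem to a single letter of a long block.

**Corollary 6.** Let $\mathcal F:A^l\to Z$ be $\epsilon$-harmless for $\mathcal X^l$, and let $\psi$ purify $\rho\in\mathrm{conv}(\mathcal X)$. Define $\mathcal F_i:A_i\to ZE_{\ne i}$ by feeding copies of $\psi$ into all inputs except the $i$-th. Then each $\mathcal F_i$ is $\epsilon$-harmless for $\mathcal X$. On input $\psi^{\otimes l}$,
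$$I(Z;E^l)\le l\,\big(J(\rho)+f(\epsilon)\big),\tag{7}$$
where $f$ depends only on $\mathcal X$ and $f(\epsilon)\to0$ as $\epsilon\to0$.

*Proof.* Feed the same copies into $\mathcal W$ and discard the outputs $A_jB_j$ for $j\neq i$. The entanglement fidelity at position $i$ is linear in the state of the other inputs. That state is a mixture of members of $\mathcal X^{l-1}$. For each member, the fidelity is at least $1-\epsilon$ by monotonicity under partial trace. This proves the first claim.

The systems $E_i$ are independent, so
$$I(Z;E^l)=\sum_iI(ZE_{<i};E_i)\le\sum_iI(ZE_{\ne i};E_i).$$
Now apply Theorem 5 to each $\mathcal F_i$, and use (1) with $E_i$ in the role of $X$. ∎

## V. Universal Protocols for AVQS

In this section the sender holds $XZ$ and the receiver holds $Y$. A *transfer* is defined like a merging, except that only $X$ changes sides. Its fidelity refers to a purification of the whole state on $XZY$.

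We need two one-shot lemmas, which are proved in the Appendix. The first is a form of one-shot state redistribution.

**Lemma 7** (cf. [13]). Let $\Psi$ be a unit vector on $XZYR$, where $X$ consists of $u$ qubits, and let $0<\epsilon<1$. Let $\Psi_1,\Psi_2$ be vectors of norm at most one within distance $\epsilon$ of $\Psi$, with
$$H_{\max}(X|Y)_{\Psi_1}\le h_1,\qquad H_{\max}(X|Z)_{\Psi_2}\le h_2.$$
Assume $h_1+h_2\ge0$ and $h_1,h_2\le u-2\log\frac1\epsilon$. Then there is a transfer of fidelity $1-O(\sqrt\epsilon)$ which uses at most $u$ ebits. Its net consumption is an integer not exceeding $h_1+2\log\frac1\epsilon+2$, and it sends at most $h_1+h_2+4\log\frac1\epsilon+4$ bits.

For a positive definite operator $\sigma$ on $XY$, not necessarily normalized, put $H_\sigma:=\log\sigma_Y-\log\sigma$. Monotonicity of the relative entropy gives
$$\mathrm{tr}\,\omega H_\sigma\ge S(X|Y)_\omega\tag{8}$$
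for every state $\omega$. We call $\sigma$ *$\lambda$-bounded* if the spectra of $\sigma$ and $\sigma_Y$ lie in $[2^{-\lambda},1]$. In that case $\|H_\sigma\|\le\lambda$.

**Lemma 8.** Let $\sigma$ be $\lambda$-bounded, and let $\Psi=\sum_s\sqrt{\mu(s)}\,\psi_s\otimes|s\rangle$ for a finitely supported distribution $\mu$. Suppose that each $\psi_s$ is a unit vector whose marginal on $X^NY^N$ is a product $\bigotimes_i\omega_{s,i}$ with $\sum_i\mathrm{tr}\,\omega_{s,i}H_\sigma\le h$. Then some vector $\Psi'$ of norm at most one satisfies $\|\Psi-\Psi'\|\le2N^{-1/4}$ and
$$H_{\max}(X^N|Y^N)_{\Psi'}\le h+\delta_N,\qquad\delta_N:=2\lambda N^{3/4}+1+\log(N\lambda+1).$$

Now let $Y=BM$, and let $\{\omega_s\}_{s\in\mathbf S}$ be any set of states on $XZBM$ that are classical on $M$. Let $\Omega$ be its closed convex hull, and put
$$a:=\max_\Omega S(X|Y),\qquad b:=\max_\Omega\,[S(X|Y)+S(X|Z)],\qquad d':=\max\{2,\dim\mathcal H_{XZB}\}.$$

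**Proposition 9.** For every $\gamma\in(0,1)$ there is a number $N_0$, depending only on $\gamma$, such that the following holds for $N\ge N_0$. For every finitely supported distribution $\mu$ on $\mathbf S^N$ there is an $(N,k,D)$ transfer whose $\mu$-average fidelity on the states $\omega_{s^N}$ is at least $1-\gamma$, with
$$\log k\le N(a+\gamma\log d'),\qquad\log D\le N(b+\gamma\log d').$$
The ranks $r_0,r_1$ do not depend on $\mu$, and their logarithms are at most an absolute constant times $N\log d'$.

*Proof. Step 1: linear bounds.* Fix $\eta\in(0,\frac14)$ and put $\lambda:=\log(d'/\eta)$. Delete the values of $M$ that never occur, and choose $\omega_0\in\Omega$ in which all remaining values occur. Let $\mathcal N_\eta$ replace $XZB$ by the maximally mixed state with probability $\eta$. For $\omega\in\Omega$, the state
$$\tilde\omega:=\mathcal N_\eta\big((1-\eta)\omega+\eta\omega_0\big)$$
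is positive definite, and $\frac12\|\tilde\omega-\omega\|_1\le2\eta$.

Let $\omega^*=\sum_mq_m\sigma_m\otimes|m\rangle\langle m|$, with states $\sigma_m$, maximize $S(X|Y)+S(X|Z)$ over the compact convex set of all $\tilde\omega$. The operators
$$\sigma':=\sum_m\mathrm{tr}_Z\sigma_m\otimes|m\rangle\langle m|\quad\text{on }XY,\qquad\sigma'':=\omega^*_{XZ}\quad\text{on }XZ$$
are $\lambda$-bounded. The weights $q_m$ cancel in $H_{\omega^*_{XY}}$, which therefore equals $H_{\sigma'}$. So the maximized function has gradient $H_{\sigma'}+H_{\sigma''}$ at $\omega^*$, and its value there is $\mathrm{tr}\,\omega^*(H_{\sigma'}+H_{\sigma''})$.

By first-order optimality, this value bounds $\mathrm{tr}\,\tilde\omega(H_{\sigma'}+H_{\sigma''})$ for every $\omega\in\Omega$. Using (1) we obtain
$$\mathrm{tr}\,\omega(H_{\sigma'}+H_{\sigma''})\le b+\beta\quad(\omega\in\Omega),\qquad\beta:=8\eta\log d'+2g(2\eta)+8\eta\lambda.\tag{9}$$
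The same argument for $S(X|Y)$ alone gives a $\lambda$-bounded $\sigma$ on $XY$ with
$$\mathrm{tr}\,\omega H_\sigma\le a+\beta\quad(\omega\in\Omega).\tag{10}$$
Since $\lambda\le(1+\log\frac1\eta)\log d'$, we can choose $\eta$ depending only on $\gamma$ such that $\beta\le\frac\gamma2\log d'$.

*Step 2: the sender's estimate.* The observable $\sum_i(H_{\sigma''})_i$ acts on the sender's systems. In the state $\omega_{s^N}$ it has some mean $v(s^N)$ and variance at most $N\lambda^2$. Partition $\mathbb R$ into intervals of length $w:=\lambda N^{3/4}$. The sender measures which interval contains the observable and announces it. At most $2N^{1/4}+2$ intervals can occur.

Shift the partition uniformly at random. The probability that $v(s^N)$ lies within $\lambda N^{5/8}$ of an endpoint is at most $2N^{-1/8}$. Otherwise, by Chebyshev's inequality, the measured interval contains $v(s^N)$ except with probability $N^{-1/4}$. We can therefore fix a shift for which the probability $e(s^N)$ of a wrong interval has $\mu$-average at most $3N^{-1/8}$.

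*Step 3: the transfer.* Consider an interval $[v,v+w)$ which contains $v(s^N)$ with positive $\mu$-probability. Condition $\mu$ on this event and form the vector $\Psi$ of Lemma 8 from purifications of the states $\omega_{s^N}$. By (9), (10) and Lemma 8, the entropy hypotheses of Lemma 7 hold with $\epsilon=2N^{-1/4}$ and
$$h_1=\min\{N(a+\beta),\,N(b+\beta)-v\}+\delta_N,\qquad h_2=v+w+\delta_N.$$
If either number exceeds the trivial bound $N\log d'$, replace it by that bound. Then $h_1+h_2\ge0$, by (8) and the inequality $S(X|Y)+S(X|Z)\ge0$.

Embed $X^N$ into $u=\lceil N\log d'+2\log\frac1\epsilon\rceil$ qubits and run the transfer of Lemma 7 for the announced interval. For the remaining intervals, output a fixed product state.

We have $h_1\le N(a+\beta)+\delta_N$ and $h_1+h_2\le N(b+\beta)+w+2\delta_N$. So both resource bounds hold once $N$ exceeds a threshold that depends only on $\gamma$. To make the ranks uniform, put $t:=\lfloor N(a+\gamma\log d')\rfloor$, always supply $u+|t|$ ebits, and return $u+|t|-t$ of them, discarding any surplus.

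It remains to bound the fidelity. Let $F^\circ(s^N)$ be the fidelity of the transfer for the correct interval, applied without the measurement. The square root of the overlap with the target state is a seminorm of the input vector, bounded by its norm. Projecting onto the correct interval moves the input vector by $\sqrt{e(s^N)}$. The actual fidelity is thus at least $F^\circ(s^N)-2\sqrt{e(s^N)}$.

Since $\Psi\le\sum_s\psi_s\otimes|s\rangle\langle s|$ as projectors, the average of $F^\circ$ is $1-O(\sqrt\epsilon)$. The average fidelity is therefore $1-O(N^{-1/16})$, with an absolute constant. ∎

The next lemma passes from average to worst-case fidelity by the elimination technique [14].

**Lemma 10.** Fix $l,r_0,r_1,D$. Suppose that for every finitely supported $\mu$ on $\mathbf S^l$ some merging with these parameters has $\mu$-average fidelity at least $1-\gamma$. If $l$ is large enough in terms of $d$, there is a merging with the same ranks, at most $l^2D$ messages, and error at most $\gamma+l^{-1/4}+2/l$.

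*Proof.* Choose an $l^{-2}$-net of $\mathcal X$ in trace norm, consisting of at most $(3l^2)^{d^2}$ members of $\mathcal X$. It generates $2^{O(l\log l)}$ sequences. By the minimax theorem, some random choice among the mergings with the given parameters has expected fidelity at least $1-\gamma$ on each of these sequences.

Draw $l^2$ independent samples. For a fixed sequence, Hoeffding's inequality shows that their mean fidelity falls below $1-\gamma-l^{-1/4}$ with probability at most $e^{-2l^{3/2}}$. By the union bound, one list of samples works for all sequences from the net. The sender picks a member of the list uniformly and announces it. Passing from the net to $\mathcal X^l$ costs at most $2/l$ in fidelity. ∎

## VI. Classical Communication Cost for AVQS

**Theorem 11.** For every nonempty set $\mathcal X$ of bipartite states,
$$C_c(\mathcal X)=\max_{\rho\in\mathcal K}\big[I(A;E)_\rho-J(\rho)\big].\tag{11}$$

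*Proof. Achievability.* Let $\mathcal F$ be admissible, with dilation $V:A\to XZ$ and recovery channel $\mathcal R$ from Lemma 4. The sender applies $V$ to each letter, the parties transfer $X^l$, and the receiver applies $\mathcal R$ to each letter. The last step does not decrease the fidelity. The state on $XZBE$ is pure, so
$$S(X|B)+S(X|Z)=I(X;E|Z)=I(A;E)-I(Z;E).\tag{12}$$
Apply Proposition 9 with trivial $M$, then Lemma 10, and let $\gamma$ tend to zero slowly with $l$. This shows that the pair
$$\Big(\max_{\mathcal K}S(X|B),\ \max_{\mathcal K}\,[I(A;E)-I(Z;E)]\Big)\tag{13}$$
is achievable.

The left-hand side of (12) is concave in $\rho$. Choosing between two admissible channels at random, and recording the choice in $Z$, gives an admissible channel and averages $I(Z;E)$. By the minimax theorem, the infimum over $\mathcal F$ of the second entry of (13) equals the right-hand side of (11).

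*Converse.* Take a merging with error $\epsilon$. Let $\rho\in\mathrm{conv}(\mathcal X)$, and apply the isometry (5) to $\phi_0\otimes\psi^{\otimes l}$. The resulting state on $ZMK_0'B^lE^l$ is pure, and $M$ is classical once $Z$ is traced out. Hence
$$\begin{aligned}
\log D_l&\ge I(M;E^l|K_0'B^l)\\
&=I(MK_0'B^l;E^l)-l\,I(B;E)\\
&=2l\,S(E)-I(Z;E^l)-l\,I(B;E)\\
&=l\,I(A;E)_\rho-I(Z;E^l).
\end{aligned}$$
The channel $A^l\to Z$ is $\epsilon$-harmless, so (7) gives
$$\tfrac1l\log D_l\ge I(A;E)_\rho-J(\rho)-f(\epsilon).$$
Let $\epsilon\to0$, and extend the bound to $\rho\in\mathcal K$ by continuity. ∎

The theorem tells us exactly when the convex hull gives the right classical cost.

**Corollary 12.** We have $C_c(\mathcal X)=\max_{\mathcal K}I(A;E)$ if and only if some maximizer $\rho=\sum_cp_c\rho^{(c)}$ of $I(A;E)$ has the following property: for each $\Lambda\in\mathcal T$, the number $\mathrm{tr}\,\Lambda\rho_A^{(c)}$ is the same for all $c$ with $p_c>0$.

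*Proof.* By (11), equality holds exactly if $J$ vanishes at some maximizer. The stated property implies $J(\rho)=0$ by (4). If the property fails, it fails for a Hermitian $\Lambda\in\mathcal T$ of norm one. The POVM $\{\frac12(\mathbf 1\pm\Lambda)\}$ is then admissible, and its outcome is correlated with $c$. ∎

**Remark 13.** The same proof settles the ensemble problem of [10] when the sender keeps no part of the source. Let $\mathbf S$ be finite, let the letters be drawn independently with probabilities $p(s)>0$, and require only the average block fidelity to tend to one. Then the optimal classical rate is $I(A;E)_\rho-J(\rho)$ with $\rho=\sum_sp(s)\rho_s$.

Indeed, an average error $\epsilon$ makes each channel $\mathcal F_i$ of Corollary 6 harmless with parameter $\epsilon/\min_sp(s)$, which gives the converse. For achievability, apply Proposition 9 to the single state $V\rho V^*$, with $\rho$ purified by $\sum_s\sqrt{p(s)}\,\psi_s\otimes|s\rangle$, and then apply $\mathcal R$ to each letter.

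## VII. Entanglement Cost for AVQS

### A. General AVQS

For $n\in\mathbb N$ and $\epsilon\ge0$ define
$$S_n(\epsilon):=\inf_\Lambda\ \max_{\xi\in\mathcal K_n}S(A^n|B^nM)_{\xi,\Lambda},$$
where $\Lambda$ ranges over the POVMs on $A^n$ that are $\epsilon$-harmless for $\mathcal X^n$. Mixing POVMs as in the proof of Theorem 11, the minimax theorem gives
$$S_1(0)=\max_{\rho\in\mathcal K}\ \inf_{\Lambda\subset\mathcal T}S(A|BM)_{\rho,\Lambda}.\tag{14}$$

The following lemma extracts a measurement from a protocol. Definition 1 bounds only the ratio $r_0/r_1$, so the proof avoids continuity estimates that involve the ranks themselves.

**Lemma 14.** Let an $(l,k_l,D_l)$ merging have error $\epsilon$ below a suitable absolute constant. Then there is an $\epsilon$-harmless POVM $\Lambda$ on $A^l$ with
$$S(A^l|B^lM)_{\xi,\Lambda}\le\log k_l+O(\epsilon^{1/8}l\log d+1)\qquad(\xi\in\mathcal K_l).$$
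The implied constant is absolute.

*Proof.* Measure $M'$ in (5), and from now on write $m$ for the complete outcome and $M$ for its register. This defines an $\epsilon$-harmless POVM on $A^l$. Purify $\xi$ by a system $E$ of dimension $d^l$, and let $\theta^m$ be the pure state of $K_1K_0'B^lE$ given $m$.

At the end of the protocol, $K_1K_1'$ has fidelity at least $1-\epsilon$ with $\phi_1$, because this fidelity is linear in $\xi$. By the gentle measurement lemma, the final state of $K_1K_1'EM$ is within $O(\sqrt\epsilon)$ of the product of $\phi_1$ with its $EM$ marginal. The receiver does not act on $K_1EM$. Therefore
$$\delta_m:=\tfrac12\|\theta^m_{K_1E}-\pi\otimes\theta^m_E\|_1$$
has mean $O(\sqrt\epsilon)$. Call $m$ good if $\delta_m\le\epsilon^{1/4}$. The other outcomes have total probability $O(\epsilon^{1/4})$.

Fix a good $m$, and let $Q$ be the spectral projection of $\theta^m_{K_1}$ for the eigenvalues at most $2/r_1$. On the complement of $Q$ we have $\theta^m_{K_1}-\pi\ge\frac12\theta^m_{K_1}$. Hence $\mathrm{tr}\,Q\theta^m\ge1-2\delta_m\ge\frac12$.

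The normalized state $\theta'\propto Q\theta^mQ$ is pure, lies within $O(\epsilon^{1/8})$ of $\theta^m$, and satisfies $\theta'_{K_1}\le4/r_1$. Purity and subadditivity give
$$S(E|K_1)_{\theta'}-S(B^l)_{\theta'}\le S(K_0')_{\theta'}-S(K_1)_{\theta'}\le\log k_l+2.$$
Applying (1) with $E$ and with $B^l$ in the role of $X$ yields
$$S(E)_{\theta^m}-S(B^l)_{\theta^m}\le\log k_l+O(\epsilon^{1/8}l\log d+1).$$
For every outcome, the left-hand side has modulus at most $l\log d$. A bad outcome therefore exceeds a good one by at most $2l\log d$. Average over $m$ and use (2). ∎

**Theorem 15.** For every nonempty set $\mathcal X$ of bipartite states,
$$C_q(\mathcal X)=\lim_{\epsilon\downarrow0}\ \limsup_{n\to\infty}\frac1nS_n(\epsilon).\tag{15}$$
Moreover,
$$\max_{\rho\in\mathcal K}\big[S(A|B)_\rho-J(\rho)\big]\le C_q(\mathcal X)\le\inf_n\frac1nS_n(0).\tag{16}$$

*Proof.* Let $L$ be the limit in (15), which exists by monotonicity in $\epsilon$. Lemma 14 gives $C_q\ge L$.

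For the reverse inequality, fix $\gamma$, let $N=N_0(\gamma)$ be as in Proposition 9, and put $\epsilon:=\gamma/N$. Given a large $l$, put $n:=\lfloor l/N\rfloor$ and choose an $\epsilon$-harmless POVM whose value is at most $S_n(\epsilon)+1$. For a given distribution on $\mathbf S^l$, the parties proceed as follows.

1. The sender applies this POVM to each of $N$ blocks of length $n$ and announces the outcomes.
2. They run the transfer of Proposition 9 with $X=A^n$, $Y=B^nM$, trivial $Z$ and $d'=d^n$.
3. The receiver applies the recovery channel to each block.
4. The fewer than $N$ remaining letters are teleported.

The recoveries together have fidelity at least $1-N\epsilon=1-\gamma$. By the triangle inequality for the metric $\sqrt{1-F}$, the average fidelity of the whole protocol is at least $1-4\gamma$. The net consumption is at most
$$NS_n(\epsilon)+\gamma l\log d+O(N\log d).$$

The POVM may have very many outcomes, so we still have to bound the communication. The protocol is a channel $\sum_m\mathcal A_m\otimes\mathcal B_m$ between spaces of dimension $2^{O(l\log d)}$. By Carathéodory's theorem for cones, the same channel is a nonnegative combination of $2^{O(l\log d)}$ of its terms. The rescaled maps $\mathcal A_m$ again form an instrument, because the sum preserves the trace. So the classical rate is bounded independently of $\gamma$.

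Apply Lemma 10 and let $\gamma$ tend to zero slowly with $l$. This gives $C_q\le L$.

Products of $0$-harmless POVMs are $0$-harmless, and conditional entropy is subadditive. Hence $S_n(0)$ is subadditive in $n$, and $\frac1nS_n(0)$ converges to its infimum. Since $S_n(\epsilon)\le S_n(0)$, the upper bound in (16) follows.

For the lower bound, take $\xi=\rho^{\otimes l}$ with $\rho\in\mathrm{conv}(\mathcal X)$ in Lemma 14. By (2) and (7),
$$S(A^l|B^lM)\ge l\,S(A|B)_\rho-I(M;E^l)\ge l\,\big(S(A|B)_\rho-J(\rho)-f(\epsilon)\big).$$
Continuity extends the resulting bound to $\mathcal K$. ∎

### B. AVQS with a Single-Letter Entanglement Cost

We call $\mathcal X$ *rigid* if $P(\Lambda\otimes\mathbf 1)P$ is a multiple of $P$ for every $\Lambda\in\mathcal T$. Every set with a single component is rigid. So are some sets of orthogonal states, such as the four Bell states.

A state $\rho$ is *two-extendible* if some state on $ABB'$ has marginal $\rho$ on both $AB$ and $AB'$. All separable states are two-extendible.

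**Theorem 16.** We have $C_q(\mathcal X)=S_1(0)$ in each of the following cases.

(a) The set $\mathcal X$ is rigid. Then $(R_q,R_c)$ is achievable if and only if
$$R_q\ge\max_{\mathcal K}S(A|B)\quad\text{and}\quad R_c\ge\max_{\mathcal K}I(A;E).$$

(b) States from different components have orthogonal marginals on $A$. Then
$$C_q(\mathcal X)=\max_c\sup_{\rho\in\mathrm{conv}(\mathcal X_c)}S(A|B)_\rho,\qquad C_c(\mathcal X)=\max_{\rho\in\mathcal K}\big[I(A;E)_\rho-H(p)\big],$$
where $H(p)$ is the Shannon entropy of the weights $p_c=\mathrm{tr}\,P_c\rho$.

(c) Every state in $\mathcal X$ is two-extendible.

In case (c), formula (14) resembles the conditional graph entropy of Orlitsky and Roche [21], with $\mathcal T$ in the role of the graph.

*Proof.* (a) Rigidity and (4) give $J=0$. Both inequalities are then necessary, by (16) and (11). They are sufficient by (13) with trivial $Z$. The trivial POVM shows that $S_1(0)\le\max_{\mathcal K}S(A|B)$, so $C_q=S_1(0)$ by (16).

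(b) The sender's projective measurement of the component is admissible. It attains the largest Holevo information possible in (4), so $J(\rho)=H(p)$. It also gives $S(A|BM)=\sum_cp_cS(A|B)_{\rho^{(c)}}$, which bounds $S_1(0)$ by the claimed value. Conversely, $C_q(\mathcal X)\ge C_q(\mathcal X_c)$, and (a) applies to each $\mathcal X_c$.

(c) Fix $\rho\in\mathrm{conv}(\mathcal X)$ and a minimal purification $\psi$. Since $\rho$ is two-extendible, there is an isometry $E\to B'G$ after which $\psi_{AB'}=\rho$. For every POVM on $A^l$, applied to $\psi^{\otimes l}$, equation (2) gives
$$S(A^l|B^lM)=S(E^l|M)-S(B'^l|M)=S(G^l|B'^lM).\tag{17}$$
Take mergings with errors $\epsilon_l\to0$ and the POVMs from Lemma 14. Let $\omega$ be the resulting state of $ME^l$.

We first make $E^l$ classical. Let $\mathcal E$ be the channel on $E$ that measures the component $c$ and prepares $\psi_E^{(c)}$. It fixes every state of the form (4). By Corollary 6 and Theorem 5,
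$$\|\omega-\mathcal E_i\omega\|_1\le2\kappa_{\mathcal X}\epsilon_l^{1/4}\qquad(1\le i\le l).$$
Put $\omega^{(i)}:=\mathcal E_1\cdots\mathcal E_i\,\omega$. The states $\omega^{(i-1)}$ and $\omega^{(i)}$ obey the same distance bound and have the same marginal on $ME_{\ne i}$. By (1), their entropies $S(E^lM)$ differ by $o(1)$, uniformly in $i$. The same holds for $S(B'^lM)$. Thus passing from $\omega$ to $\hat\omega:=\omega^{(l)}$ changes the right-hand side of (17) by $o(l)$.

In $\hat\omega$, each $E_j$ is prepared from a classical outcome $C_j$. Put $U_i:=(M,C_{\ne i})$. The chain rule and data processing give
$$S(G^l|B'^lM)_{\hat\omega}=\sum_iS(G_i|G_{<i}B'^lM)_{\hat\omega}\ge\sum_iS(G_i|B_i'U_i)_{\hat\omega}.$$
The state of $U_iE_i$ arises from $\psi$ by applying $\mathcal E$ to $E_i$ and a measurement to $A_i$. This measurement is $\mathcal F_i$ followed by reading $C_{\ne i}$, so it is $\epsilon_l$-harmless.

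By Theorem 5 and (1), we may replace it by an admissible POVM at a cost $o(1)$. The new state is fixed by $\mathcal E$, so (17) for one letter applies to it. Every summand is therefore at least $\inf_{\Lambda\subset\mathcal T}S(A|BM)_{\rho,\Lambda}-o(1)$.

By Lemma 14, $C_q$ is at least this infimum. The infimum is continuous in $\rho$ by (1). Hence (14) gives $C_q\ge S_1(0)$, and (16) gives equality. ∎

**Corollary 17.** The sets with a single component are open and dense for the Hausdorff distance. On these sets both costs equal their convex-hull values. Each cost is discontinuous at every set where it lies below its convex-hull value.

*Proof.* A set has several components exactly if there is a projection $Q$ for which $\{\mathrm{tr}\,Q\rho_s:s\in\mathbf S\}=\{0,1\}$. The projections form a compact set, so this property passes to Hausdorff limits. This proves openness.

For $t\in(0,1]$, the set $\{(1-t)\rho_s+t\pi\}_s$ has one component. As $t\to0$ it tends to $\mathcal X$. By Theorem 16(a), its costs tend to the convex-hull values of $\mathcal X$. ∎

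The counterexample of [3] consists of $N$ copies of a state $\rho_1$, moved by the sender's unitaries into orthogonal subspaces of $A$. There $I(A;E)_\rho=I(A;E)_{\rho_1}+2H(p)$. Theorem 16(b) gives $C_c=I(A;E)_{\rho_1}+\log N$, so the upper bound obtained in [3] is optimal. Both costs jump by $\log N$ in the limit of weak depolarization.

## VIII. On the Need for Regularization

In contrast to the classical cost, the entanglement cost is not captured by admissible operations on any fixed number of letters.

**Example 18.** For every $n_0\in\mathbb N$ there is a set $\mathcal X$ of three states on $\mathbb C^3\otimes\mathbb C^6$ with
$$C_q(\mathcal X)<\max_{\mathcal K}S(A|B)=\frac1nS_n(0)\qquad(1\le n\le n_0).$$

*Proof.* By (2), a measurement saves entanglement when it reveals more about $E$ than about $B$. We arrange that this happens only for weak measurements of long sums modulo three.

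*The source.* Let $L(x,y):=(x-y)/(\ln x-\ln y)$ be the logarithmic mean, with $L(x,x)=x$. Put $\alpha_0:=\frac23$, $\alpha_1:=\frac13$ and $L_j:=L(\alpha_0^j,\alpha_1^j)$. Then $L_j<\alpha_0^j$ for $j\ge1$, and $L_j^{1/j}\to\alpha_0$. We can therefore fix $\kappa>1/\alpha_0$ such that
$$\kappa^jL_j<1\quad(1\le j\le n_0),\qquad\kappa^jL_j>1\quad\text{for all large }j.\tag{18}$$

Let $\zeta:=e^{2\pi i/3}$, let $r>0$ be small, and put $\theta:=r\sqrt\kappa$. For $x,y\in\mathbb Z_3$ define a distribution and three qubit states by
$$w(y):=\tfrac13(1+\theta\zeta^y+\theta\zeta^{-y}),\qquad\beta_x:=\bar\beta+r\big(\zeta^x|1\rangle\langle0|+\zeta^{-x}|0\rangle\langle1|\big),$$
where $\bar\beta:=\mathrm{diag}(\alpha_0,\alpha_1)$. With $T:=\mathrm{diag}(1,\zeta)$ we have $\beta_x=T^x\beta_0T^{-x}$, and $\beta_0$ has full rank.

Take $\mathcal H_A=\mathbb C^3$ and $\mathcal H_B=\mathbb C^3\otimes\mathbb C^2$. For $c\in\mathbb Z_3$ define isometries on $\mathbb C^2$ and states by
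$$V_cv:=\sum_y\sqrt{w(y)}\,|c-y\rangle\otimes|y\rangle\otimes T^{c-y}v,\qquad\rho_c:=V_c\beta_0V_c^*.$$
The three states are mutually orthogonal, so each is a component.

*Admissible measurements.* A direct calculation gives
$$V_{c'}^*(\Lambda\otimes\mathbf 1)V_c=\Big(\sum_yw(y)\Lambda_{c'-y,\,c-y}\Big)T^{c-c'}.$$
No Fourier coefficient of $w$ vanishes. Hence $\Lambda\mapsto P(\Lambda\otimes\mathbf 1)P$ is injective and maps the diagonal matrices onto $\mathrm{span}\{P_c\}$. Its tensor powers have the same two properties. So the admissible POVMs for $\mathcal X^n$ are exactly the diagonal ones.

*Symmetry.* Shifting $A$ cyclically and applying $T$ to the receiver's qubit maps $\rho_c$ to $\rho_{c+1}$. These local unitaries, applied letter by letter, act transitively on $\mathcal X^n$. If they permute the elements of a POVM, then by concavity $S(A^n|B^nM)$ attains its maximum over $\mathcal K_n$ at $\bar\rho^{\otimes n}$, where $\bar\rho:=\frac13\sum_c\rho_c$. In particular,
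$$\max_{\mathcal K}S(A|B)=S(A|B)_{\bar\rho},\qquad S_n(0)\le nS(A|B)_{\bar\rho}.$$

*The entropy at $\bar\rho^{\otimes n}$.* If $A$ is measured in the standard basis, the outcome $x$ is uniform. Given $x$, the component is $x+y$ with $y\sim w$, and the receiver's state is $\mathrm{diag}(w)\otimes\beta_x$.

An outcome $m$ of a diagonal POVM on $n$ letters defines a posterior $q_m$ on $\mathbb Z_3^n$. By (2) and (4),
$$S(A^n|B^nM)=nS(A|B)_{\bar\rho}+\sum_m\Pr(m)\,\Delta(q_m),\tag{19}$$
where, with $D(\cdot\|\cdot)$ the relative entropy,
$$\Delta(q):=D\Big(\sum_xq(x)\,\beta_{x_1}\otimes\dots\otimes\beta_{x_n}\,\Big\|\,\bar\beta^{\otimes n}\Big)-D\big(w^{\otimes n}*q\,\big\|\,\text{uniform}\big).$$

We expand $\Delta$ to second order. For $\nu\in\{0,\pm1\}^n\setminus\{0\}$, let $|\nu|$ be the number of nonzero entries, and put
$$z_\nu:=r^{|\nu|}\sum_xq(x)\zeta^{\nu\cdot x}.$$
Let $e_\nu$ be the tensor product of the matrices $e_0=\bar\beta$, $e_1=|1\rangle\langle0|$ and $e_{-1}=|0\rangle\langle1|$ selected by $\nu$. The first arguments of the two relative entropies are
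$$\bar\beta^{\otimes n}+\sum_\nu z_\nu e_\nu\qquad\text{and}\qquad c\mapsto3^{-n}\Big(1+\sum_\nu\kappa^{|\nu|/2}z_\nu\zeta^{-\nu\cdot c}\Big).$$

For a diagonal state $\sigma>0$ and a traceless Hermitian $Y$, Taylor's formula reads
$$D(\sigma+Y\|\sigma)=\frac1{2\ln2}\sum_{i,j}\frac{|Y_{ij}|^2}{L(\sigma_{ii},\sigma_{jj})}+O(\|Y\|^3).$$
Different $e_\nu$ have their nonzero entries in different positions, and different characters are orthogonal. Therefore
$$\Delta(q)=\frac1{2\ln2}\sum_\nu|z_\nu|^2\big(L_\nu^{-1}-\kappa^{|\nu|}\big)+O(\|z\|^3),\tag{20}$$
with an implied constant that depends only on $n$ and $\kappa$. Here $L_\nu:=L(\alpha_0^j\alpha_1^{j'},\alpha_0^{j'}\alpha_1^j)$ if $\nu$ has $j$ entries $+1$ and $j'$ entries $-1$.

When the product of its arguments is fixed, $L$ increases with the ratio of the larger to the smaller one. So $L_\nu\le L_{|\nu|}$, with equality for $\nu=\pm(1,\dots,1)$.

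*Short blocks.* For $n\le n_0$, all coefficients in (20) are positive by (18). Also $\|z\|=O(r)$ uniformly in $q$. Fix $r$ so small that $\Delta(q)\ge0$ for all $q$ and all $n\le n_0$. Then (19) gives $S_n(0)=nS(A|B)_{\bar\rho}$.

*Long blocks.* Choose $n$ with $\kappa^nL_n>1$. For small $t>0$ take the diagonal POVM
$$\Lambda_m:=\tfrac13\sum_x\big(1+t\,\mathrm{Re}\,\zeta^{x_1+\dots+x_n-m}\big)|x\rangle\langle x|\qquad(m\in\mathbb Z_3).$$
For its posteriors, only $\nu=\pm(1,\dots,1)$ contribute to (20), with $|z_\nu|=r^nt/2$ and a negative coefficient. Hence $\Delta(q_m)<0$ for small $t$.

The shifts permute the $\Lambda_m$, so the maximum over $\mathcal K_n$ is attained at $\bar\rho^{\otimes n}$. Thus $S_n(0)<nS(A|B)_{\bar\rho}$, and (16) completes the proof. ∎

## IX. Conclusion

We have extended the cost results for one-way state merging from compound sources to arbitrarily varying ones, with no restriction on the generating set. The difference between an AVQS and its convex hull comes from information about the components which the sender can leave behind. For the classical cost, the saving is exactly the single-letter quantity $J$. For the entanglement cost, the saving is reduced by what the sender's measurement reveals about the receiver's system, and this makes regularization necessary.

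Three questions remain open. First, we have no bound on the dimension of $Z$ in the definition of $J$, although whether $J(\rho)$ vanishes is a matter of linear algebra. Second, outside the classes of Theorem 16 we do not know whether one may set $\epsilon=0$ in (15). Theorem 5 does not decide this, because its constant for $\mathcal X^n$ depends on $n$. Third, we have determined the joint region of the two rates only for rigid sets.

## Appendix

### A. Proof of Lemma 7

We use two facts from [22]. For a subnormalized pure state on $XYR$, the conditional min-entropy satisfies $H_{\min}(X|R)=-H_{\max}(X|Y)$. Furthermore, let $\omega_{XR}$ be subnormalized, and let $X_1$ consist of $e$ of the $u$ qubits of $X$. The non-smooth decoupling theorem, with the collision entropy bounded below by $H_{\min}$, gives
$$\int\big\|(U\omega U^*)_{X_1R}-\pi\otimes\omega_R\big\|_1\,dU\le2^{\,e-u/2-H_{\min}(X|R)_\omega/2}$$
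for the Haar measure on the unitaries of $X$.

Put $e_i:=\lfloor(u-h_i)/2-\log\frac1\epsilon\rfloor$ for $i=1,2$, and $e_3:=u-e_1-e_2$. These numbers are nonnegative by assumption. Split $X=X_1X_2X_3$ into parts of these sizes.

Apply the decoupling bound to $\Psi_1$ and $\Psi_2$, and then return to $\Psi$ at a cost of $4\epsilon$ each. This gives a single unitary $U$ with
$$\|(U\Psi)_{X_1ZR}-\pi\otimes\Psi_{ZR}\|_1+\|(U\Psi)_{X_2YR}-\pi\otimes\Psi_{YR}\|_1\le10\epsilon .$$

The parties start from $\Psi$ and $e_2$ ebits, whose half at the receiver we call $X_2$. By the second estimate and Uhlmann's theorem, a local channel of the sender turns this state into $U\Psi$ up to $O(\sqrt\epsilon)$. She then teleports $X_3$. By the first estimate and Uhlmann's theorem, a local channel of the receiver on $X_2X_3Y$ produces $\Psi$ together with $e_1$ ebits, again up to $O(\sqrt\epsilon)$.

The protocol uses $e_2+e_3\le u$ ebits, has net consumption $u-2e_1$, and sends $2e_3$ bits. The stated bounds follow from $u-2e_i\le h_i+2\log\frac1\epsilon+2$. ∎

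### B. Proof of Lemma 8

Put $\Delta:=\lambda N^{3/4}$, $O:=-\log\sigma^{\otimes N}$ and $O_Y:=-\log\sigma_Y^{\otimes N}$. For an integer $t$, let $Q_t$ be the spectral projection $\{O\le t+1+h+\Delta\}$ and $Q_t'$ the spectral projection $\{O_Y\ge t-\Delta\}$. Put $G_t:=Q_t'Q_t$. Since $Q_t\le2^{t+1+h+\Delta}\sigma^{\otimes N}$,
$$\mathrm{tr}_{X^N}G_tG_t^*\le2^{t+1+h+\Delta}\,Q_t'\sigma_Y^{\otimes N}Q_t'\le2^{h+1+2\Delta}\,\mathbf 1.\tag{21}$$

Let $t(s)$ be the integer part of the mean of $O_Y$ in $\psi_s$. It takes at most $N\lambda+1$ values. The mean of $O$ in $\psi_s$ is at most $t(s)+1+h$, and both observables have variance at most $N\lambda^2$. By Chebyshev's inequality,
$$\|(\mathbf 1-G_{t(s)})\psi_s\|\le\|(\mathbf 1-Q'_{t(s)})\psi_s\|+\|(\mathbf 1-Q_{t(s)})\psi_s\|\le2N^{-1/4}.$$
So $\Psi':=\sum_s\sqrt{\mu(s)}\,G_{t(s)}\psi_s\otimes|s\rangle$ has norm at most one and lies within $2N^{-1/4}$ of $\Psi$.

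Its marginal on $X^NY^N$ has the form $\omega'=\sum_tG_t\omega_tG_t^*$, with $\omega_t\ge0$ and $\sum_t\mathrm{tr}\,\omega_t=1$. Let $\tau$ be a state of $Y^N$. Subadditivity of $\mathrm{tr}\sqrt{\cdot}$, Hölder's inequality, (21) and the Cauchy–Schwarz inequality give
$$\begin{aligned}
\|\sqrt{\omega'}\sqrt{\mathbf 1\otimes\tau}\|_1&\le\sum_t\|\sqrt{\omega_t}\,G_t^*\sqrt{\mathbf 1\otimes\tau}\|_1\\
&\le\sum_t\sqrt{\mathrm{tr}\,\omega_t}\,\sqrt{\mathrm{tr}\,(\mathbf 1\otimes\tau)G_tG_t^*}\\
&\le\sqrt{(N\lambda+1)\,2^{h+1+2\Delta}}.
\end{aligned}$$
This is the claimed bound on $H_{\max}$. ∎
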